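# A short elementary proof that $L_p+L_\infty$ and $L_p\cap L_\infty$ are not isomorphic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Astashkin and Maligranda proved that $L_p+L_\infty$ and $L_p\cap L_\infty$ are not isomorphic for $1\le p<\infty$. We give a half-page proof that treats all $p$ at once and needs only Khintchine's inequality and basic integration theory. It shows that $L_p+L_\infty$ is not isomorphic to a complemented subspace of any $L_q\cap L_\infty$, $1\le q<\infty$. The same method gives a short proof that, for $q\ne2$, the space $L_q\cap L_\infty$ contains no complemented copy of $\ell_2$ or $L_p(0,1)$.

## 1. Introduction

Function spaces are over $(0,\infty)$ unless another interval is indicated. Scalars may be real or complex. The norms are
$$
\|f\|_{L_p+L_\infty}=\inf_{f=g+h}\big(\|g\|_p+\|h\|_\infty\big),\qquad
\|f\|_{L_q\cap L_\infty}=\max\big(\|f\|_q,\|f\|_\infty\big).
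$$

**Theorem 1.** *Let $1\le p,q<\infty$. Then $L_p+L_\infty$ is not isomorphic to a complemented subspace of $L_q\cap L_\infty$. In particular, $L_p+L_\infty$ and $L_p\cap L_\infty$ are not isomorphic for any $1\le p<\infty$.*

### Previous results

Astashkin and Maligranda [1] proved the non-isomorphism for $p\neq2$ by showing that $L_p\cap L_\infty$ has no complemented copy of $L_p(0,1)$. For $p=1$ they use the Hagler–Stegall theorem and a non-embedding theorem for the predual. For the other exponents they exclude complemented copies of $\ell_2$. That argument uses Grothendieck's theorem on subspaces of bounded functions, the Bessaga–Pełczyński selection principle, repeated perturbations, and the structure of complemented subspaces of $L_\infty$.

In [2, Theorem 2] the same authors settled the case $p=2$ by a shorter argument, and they noted in [2, Remark 1] that it works for every $p$. This is the simplest earlier proof that I know. It splits into two cases. One is excluded by averaging over signs. In the other, they construct a complemented basic sequence and move it into an $L_\infty$-space by the principle of small perturbations. They then invoke the theorem that $L_\infty$ has no complemented copy of $\ell_2$ (for general $p$, of $\ell_p$).

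### What is new

The contribution is the proof of Theorem 1 in Section 3. It truncates finitely many functions once, at height $1$, and reaches the contradiction $N\le \mathrm{const}\cdot\sqrt N$. It has no case distinction and uses no duality, basic sequences, perturbation principle, or theorem on complemented subspaces of $L_\infty$. The extension to complemented embeddings and to $q\ne p$ costs nothing, although the method of [2] can also be adapted to give it.

Section 4 is not needed for Theorem 1. It shows that the same truncation also gives, in one argument, both complemented-subspace theorems of [1], which the proof in [2] does not recover.

**Credit for the ingredients.** Step 1 below is Orlicz's classical square-function argument. Applying sign averaging to bounded functions on distinct unit intervals is also the idea of the second case in [2]. Truncation appears in [1, 2] as a way to produce small perturbations with small supports. Here its purpose is to turn a pointwise $\ell_2$-bound into a pointwise $\ell_1$-bound, a device familiar from proofs of Grothendieck-type inequalities. Step 3 is an elementary substitute for Krivine's lattice form of Grothendieck's inequality [3, Theorem 1.f.14], which suggested the argument but is not used.

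## 2. Standard facts

Let $r_1,r_2,\dots$ be the Rademacher functions on $(0,1)$. Khintchine's inequality says that there are constants $A$ and $B_s$, for $1\le s<\infty$, such that every finite scalar sequence $a=(a_i)$ satisfies
$$
A^{-1}\|a\|_{\ell_2}\le\Big\|\sum_i a_ir_i\Big\|_{L_s(0,1)}\le B_s\|a\|_{\ell_2}. \tag{1}
$$

Let $g_1,\dots,g_N$ belong to $L_s$ of some interval. Apply the left inequality with $a_i=g_i(t)$, raise it to the power $s$, and integrate in $t$. By Fubini's theorem,
$$
\Big\|\Big(\sum_i|g_i|^2\Big)^{1/2}\Big\|_s\le A\max_{\pm}\Big\|\sum_i\pm g_i\Big\|_s. \tag{2}
$$

Finally, for $x_1,\dots,x_N\in L_\infty$,
$$
\Big\|\sum_i a_ix_i\Big\|_\infty\le C\|a\|_{\ell_2}\ \text{ for all }a
\quad\Longrightarrow\quad \sum_i|x_i|^2\le C^2\ \text{ a.e.} \tag{3}
$$
Indeed, outside a single null set we have $|\sum a_ix_i(t)|\le C\|a\|_{\ell_2}$ for a countable dense set of vectors $a$, hence for all $a$. Now take $a_i=\overline{x_i(t)}$.

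## 3. Proof of Theorem 1

Put $Y=L_p+L_\infty$, $X=L_q\cap L_\infty$ and $I_k=(k-1,k)$. The definition of the norm and Hölder's inequality give
$$
\|f\|_{L_1(I_k)}\le\|f\|_Y\le\min\big(\|f\|_p,\|f\|_\infty\big).
$$
If the theorem fails, there are bounded operators $T:Y\to X$ and $S:X\to Y$ with $ST=\mathrm{id}_Y$. Rescale them so that $\|S\|\le\frac12$, and put $C=B_p\|T\|$. Let $r_{k,i}$ be the translate of $r_i$ to $I_k$, extended by zero. Fix any $N\in\mathbb N$.

**Step 1: choose an interval.** For fixed $i$, every finite sum $\sum_k\pm r_{k,i}$ is bounded by $1$, so $\|\sum_k\pm Tr_{k,i}\|_q\le\|T\|$. By (2) and monotone convergence,
$$
\Big(\sum_{k=1}^\infty|Tr_{k,i}|^2\Big)^{1/2}\in L_q .
$$
Hence $Tr_{k,i}\to0$ almost everywhere as $k\to\infty$, and also in $L_q$ by dominated convergence. We can therefore fix $k$ so that the functions $x_i=Tr_{k,i}$, $1\le i\le N$, satisfy
$$
\sum_{i=1}^N\|x_i\|_q\le1 .
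$$

**Step 2: truncate.** By (1), $\|\sum a_ix_i\|_\infty\le\|T\|\,\|\sum a_ir_{k,i}\|_p\le C\|a\|_{\ell_2}$. So (3) gives $\sum|x_i|^2\le C^2$ almost everywhere. Put
$$
y_i=x_i\mathbf 1_{\{|x_i|>1\}} .
$$
Then $\sum|y_i|\le\sum|x_i|^2\le C^2$ almost everywhere, and $\sum\|y_i\|_q\le1$. Thus, for all choices of signs,
$$
\Big\|\sum_{i=1}^N\pm y_i\Big\|_X\le\max(1,C^2).
$$
Also $|x_i-y_i|\le\min(1,|x_i|)$, so $\|x_i-y_i\|_X\le1$. Since $Sx_i=r_{k,i}$, it follows that
$$
\|Sy_i\|_{L_1(I_k)}\ge 1-\|S(x_i-y_i)\|_Y\ge\tfrac12 .
$$

**Step 3: sum.** By the Cauchy–Schwarz inequality and (2) in $L_1(I_k)$,
$$
\frac N2\le\int_{I_k}\sum_{i=1}^N|Sy_i|
\le\sqrt N\int_{I_k}\Big(\sum_{i=1}^N|Sy_i|^2\Big)^{1/2}
\le\frac{A\sqrt N}{2}\,\max_\pm\Big\|\sum_{i=1}^N\pm y_i\Big\|_X . \tag{4}
$$
Hence $\sqrt N\le A\max(1,C^2)$ for every $N$, which is absurd. $\qquad\blacksquare$

## 4. The complemented-subspace theorems

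The following statement is proved in [1] for $\ell_2$ and for $L_q(0,1)$.

**Theorem 2.** *Let $1\le p,q<\infty$ with $q\neq2$. Then $X=L_q\cap L_\infty$ has no complemented subspace isomorphic to $\ell_2$ or to $L_p(0,1)$.*

*Proof.* By (1), the map $e_n\mapsto r_n$ defines a bounded operator $\ell_2\to L_1(0,1)$ that factors through $L_p(0,1)$. So if either complemented subspace exists, this operator factors through $X$. After rescaling, we obtain an operator $S:X\to L_1(0,1)$, functions $x_n\in X$ and a constant $C$ such that
$$
\|S\|\le\tfrac12,\qquad \|Sx_n\|_1=1,\qquad \Big\|\sum a_nx_n\Big\|_X\le C\|a\|_{\ell_2}
$$
for all finite scalar sequences $a$. These properties pass to subsequences.

By (3), $\sum_n|x_n|^2\le C^2$ almost everywhere. Bounded convergence therefore gives $\|x_n\mathbf 1_{(0,t]}\|_q\to0$ for each $t<\infty$. Starting with $n_0=t_0=0$, choose first $n_j>n_{j-1}$ and then $t_j>t_{j-1}$ so that
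$$
\|x_{n_j}\mathbf 1_{(0,t_{j-1}]}\|_q\le2^{-j-1},\qquad
\|x_{n_j}\mathbf 1_{(t_j,\infty)}\|_q\le2^{-j-1}.
$$
Relabel $x_{n_j}$ as $x_j$, and put $u_j=x_j\mathbf 1_{(t_{j-1},t_j]}$ and $v_j=x_j-u_j$. The $u_j$ have disjoint supports, and $\sum\|v_j\|_q\le1$.

We may assume that
$$
D_N:=\Big\|\sum_{j=1}^Nu_j\Big\|_q=\Big(\sum_{j=1}^N\|u_j\|_q^q\Big)^{1/q}=o(\sqrt N).
$$
For $q>2$ this holds because $D_N\le CN^{1/q}$. For $q<2$, the bound
$$
D_N\le\Big\|\sum_{j=1}^Nx_j\Big\|_q+1\le C\sqrt N+1
$$
forces $\liminf_j\|u_j\|_q=0$, and we pass to a subsequence with $\sum\|u_j\|_q\le1$.

Now put $y_j=u_j+v_j\mathbf 1_{\{|v_j|>1\}}$. As in Step 2, $\|x_j-y_j\|_X\le1$, so $\|Sy_j\|_1\ge\frac12$. Moreover,
$$
\sum_j|y_j|\le\sum_j|u_j|+\sum_j|x_j|^2\le C+C^2\ \text{ a.e.},
\qquad
\Big\|\sum_{j=1}^N\pm y_j\Big\|_q\le D_N+1 .
$$
Thus $\max_\pm\|\sum_{j=1}^N\pm y_j\|_X=o(\sqrt N)$. The computation (4), with $(0,1)$ in place of $I_k$, gives $N/2=o(N)$, a contradiction. $\qquad\blacksquare$

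The restriction $q\ne2$ is necessary in Theorem 2. The functions $\mathbf 1_{I_k}$ span a copy of $\ell_2$ in $L_2\cap L_\infty$, and averaging over the intervals $I_k$ is a bounded projection onto it.
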